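\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\id}{\operatorname{id}}

\title[Slightly compressible fluids with large sound waves]{Slightly compressible fluids with large sound waves in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible limit of the barotropic Euler equations in a smooth bounded domain, without assuming that the initial divergence is small. We determine the exact time up to which the solutions are bounded in $H^s$ uniformly in the sound speed. For a generic domain this time is the lifespan of the incompressible motion, and the compressible motion is the sum of the incompressible one and a free sound wave, up to an error that tends to zero in $H^s$. In every domain, up to that time, the Lagrangian flows converge in $H^s$ at the optimal rate, with no loss of derivatives. An extra derivative of the initial density and divergence is propagated uniformly.
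\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Disconzi and Ebin \cite{DE}, continuing \cite{E}, compared the motion of an inviscid barotropic fluid of large sound speed $\sqrt k$ in a bounded domain with that of an incompressible fluid. They showed that the first exists as long as the second, that it converges to the second in the Sobolev space $H^s$ of the data, and that its density has one more derivative than its velocity. They assumed that the fluid initially carries almost no sound: the divergence is $O(k^{-1/2})$ and the density is $1+O(k^{-1})$. In this paper we allow a divergence of size one and a density $1+O(k^{-1/2})$. Such data are called ill-prepared.

The sound waves are then as large as the underlying flow, and they cannot leave the domain. This raises two questions. The first is whether they destroy the solution. In a periodic box they can: a plane wave forms a shock in a time of order one, however large $k$ is. We show that uniform bounds hold exactly as long as an averaged equation for the sound has a solution. The nonlinear term of that equation involves only resonances between Neumann frequencies of the domain, and we prove that a generic domain has none. In a generic plane domain, for instance, the lifespan tends to infinity with $k$ for ill-prepared data of any size.

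The second question is what converges, since the velocity does not. We show that the velocity, minus an explicit oscillating term, converges in $H^s$. The particle positions need no correction. They converge in $H^s$ at the rate $k^{-1/2}$, and at the rate $k^{-1}$ for the data of \cite{DE}. Neither rate can be improved.

The theorems are stated in section \ref{main}, where we also compare them with earlier work and say what remains open. Section \ref{estimates} contains the estimates, section \ref{sound} treats the averaged equation, and section \ref{proofs} contains the proofs of existence and convergence. Generic domains are the subject of section \ref{generic}.

We mostly keep the notation of \cite{DE}. The compressible velocity and density are $u$ and $\rho$, and the incompressible velocity is $v$. The flows of $u$ and $v$ are $\zeta$ and $\eta$, with $\zeta(0)=\eta(0)=\id$. A dot denotes $\partial_t+\nabla_u$, and $\|\cdot\|_r$ is the norm of $H^r(\Om)$. The $L^2$ projection onto gradients is $Q$, and $P=I-Q$. Standard facts about these objects are collected in the appendix.

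\section{Equations of Fluid Motion and of Sound}

Let $\Om\subset\RR^n$, $n\ge2$, be bounded and connected with smooth boundary. We extend the outer normal $\nu$ to a smooth compactly supported field on $\RR^n$, with $|\nu|=1$ near $\partial\Om$. We fix an integer $s>\frac n2+1$, so that $s\geq3$. The two motions are governed by
\begin{gather}
\dot u=-\rho^{-1}\nabla p_k(\rho),\qquad \dot\rho=-\rho\dive u,\qquad \langle u,\nu\rangle=0\ \text{ on }\partial\Om,\label{comp}\\
\partial_tv+P(\nabla_vv)=0,\qquad v=Pv.\label{incomp}
\end{gather}

\begin{assump}\label{eos}
We have $p_k=k\pi_k$, where the $\pi_k$ are smooth on a fixed interval around $1$, each derivative is bounded there uniformly in $k$, $\pi_k'(1)=1$, and $\pi_k''(1)\to\beta$ as $k\to\infty$.
\end{assump}

The last condition can always be arranged along a subsequence. For $p_k=k\rho^\gamma/\gamma$ we have $\beta=\gamma-1$. Put
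\[
\ep=k^{-1/2},\qquad q=\frac1\ep\int_1^\rho\frac{\pi_k'(r)}r\,dr,\qquad U=(q,u).
\]
Then $\rho=1+\ep q+O(\ep^2q^2)$, and \eqref{comp} becomes
\begin{equation}\label{sys}
\dot q+\ep^{-1}b\dive u=0,\qquad \dot u+\ep^{-1}\nabla q=0,\qquad\langle u,\nu\rangle=0\ \text{ on }\partial\Om.
\end{equation}
Here $b=\pi_k'(\rho)$ is a smooth function $b_k(\ep q)$, with $b_k(0)=1$ and $b_k'(0)=\pi_k''(1)$.

A datum is \emph{compatible to order $\ell$} if the material derivatives of $\langle u,\nu\rangle$ of orders $0,\dots,\ell$, computed from \eqref{sys}, vanish on $\partial\Om$. Since $\nabla_u$ is tangential, this is equivalent to the usual condition on time derivatives. We use the following local theory \cite{Sc1}. For fixed $k$ and an integer $m>\frac n2+1$, a datum in $H^m$ compatible to order $m-1$ has a unique solution in $\bigcap_{j\le m}C^j([0,T];H^{m-j})$ for some $T>0$. The solution continues as long as its $H^m$ norm stays bounded and $\rho$ stays in a compact part of the region where $p_k'>0$. We call it an $H^m$ solution.

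Let $\Sigma$ be the set of real $\la\ne0$ such that $\la^2$ is a Neumann eigenvalue of $-\Delta$ in $\Om$. Let $E_\la=E_{-\la}$ be the complexified eigenspace and $\Pi_\la$ the orthogonal projection onto it. A \emph{resonance} is a relation $\la_1+\la_2=\la_3$ between positive elements of $\Sigma$, with $\la_1=\la_2$ allowed. Define $\al_\la(U)\in E_\la$ by
\begin{equation}\label{alpha}
\int_\Om\al_\la(U)\varphi=\frac12\int_\Om\Big(q\varphi-\frac i\la\langle u,\nabla\varphi\rangle\Big)\qquad\text{for real }\varphi\in E_\la.
\end{equation}
Let $\cA^r$ be the space of sequences $a=(a_\la)_{\la\in\Sigma}$ with $a_\la\in E_\la$, $a_{-\la}=\overline{a_\la}$ and $|a|_r^2=\sum|\la|^{2r}\|a_\la\|_0^2<\infty$. The free sound wave with amplitudes $a$ is
\[
W[a](\tau)=\sum_{\la\in\Sigma}e^{i\la\tau}\Big(a_\la,\frac i\la\nabla a_\la\Big).
\]
By elliptic regularity, $\|W[a](\tau)\|_r\le C|a|_r$ for $r\geq 0$. If $\bar q$ is the mean of $q$, then
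\begin{equation}\label{expand}
U=(\bar q,Pu)+W[\al(U)](0),\qquad |\al(U)|_0\le\|U\|_0 .
\end{equation}

Given a constant $\bar q_0$ and a solution $v$ of \eqref{incomp}, the \emph{averaged equation} is
\begin{equation}\label{avg}
\partial_ta_\la+K_\la a_\la=\frac{i\beta\bar q_0}2\la a_\la+\frac{i(\beta+2)}4\la\,\Pi_\la\sum_{\la'+\la''=\la}a_{\la'}a_{\la''},
\end{equation}
where $\la',\la''\in\Sigma$, and $K_\la(t):E_\la\to E_\la$ is defined by
\[
\int_\Om(K_\la\phi)\varphi=\la^{-2}\int_\Om\langle\nabla_v\nabla\phi,\nabla\varphi\rangle
\qquad\text{for real }\phi,\varphi\in E_\la .
\]
Since $v=Pv$, the operator $K_\la$ is skew. In particular it vanishes if $\la^2$ is simple.

\section{Main Theorems and Discussion}\label{main}

\subsection{Main results}

Assumption \ref{eos} and the following one are in force in all the theorems.

\begin{assump}\label{data}
The data $U_k(0)$ are bounded in $H^s$, are compatible to order $s-1$, and converge in $L^2$ to $U_0=(q_0,u_0)$ as $k\to\infty$.
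\end{assump}

This implies $\al(U_0)\in\cA^s$ (Lemma \ref{modes}). Conversely, every $U_0\in H^s$ with $\al(U_0)\in\cA^s$ is the $H^s$ limit of such a family (Lemma \ref{compat}).

Let $v$ solve \eqref{incomp} with $v(0)=Pu_0$, and let $T_E$ be its lifespan in $H^s$. Let $\bar q_0$ be the mean of $q_0$, and let $a$ solve \eqref{avg} with $a(0)=\al(U_0)$. We denote by $T_*\in(0,T_E]$ the lifespan of $a$ in $\cA^s$ (Proposition \ref{wp}), and put
\begin{gather*}
U_k^{\rm app}(t)=(\bar q_0,v(t))+W[a(t)](\sqrt k\,t),\\
A_k=\|q_k(0)\|_s+\|\dive u_k(0)\|_{s-1}.
\end{gather*}
Constants are independent of $k$, but may depend on $T$ and on the family of data.

\begin{theorem}\label{exist}
\ 

{\rm(a)} Let $T<T_*$. For large $k$, \eqref{sys} has an $H^s$ solution $U_k$ on $[0,T]$, and on this interval
\[
\|U_k\|_s\le C,\qquad\|q_k\|_s+\|\dive u_k\|_{s-1}\le C(A_k+k^{-1/2}).
\]

{\rm(b)} Conversely, if along some sequence $k\to\infty$ the solutions exist on $[0,T]$ and are uniformly bounded in $H^s$, then $T<T_*$.

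{\rm(c)} Suppose also that $B_k=\|q_k(0)\|_{s+1}+\|\dive u_k(0)\|_s$ is bounded, and that the data are compatible to order $s$. Then for $T<T_*$ and large $k$,
\[
\|q_k\|_{s+1}+\|\dive u_k\|_s\le C(B_k+k^{-1/2})\quad\text{on }[0,T].
\]
In particular $\rho_k\to1$ in $H^{s+1}$.
\end{theorem}

\begin{theorem}\label{conv}
Let $T<T_*$.

{\rm(a)} For large $k$ we have, on $[0,T]$,
\begin{multline}\label{rate}
\|\zeta_k-\eta\|_s+\|(Pu_k)\circ\zeta_k-v\circ\eta\|_s+\|Pu_k-v\|_{s-1}\\
\le C\Big(\|Pu_k(0)-v(0)\|_s+\frac{A_k}{\sqrt k}+\frac1k\Big).
\end{multline}

{\rm(b)} $U_k-U_k^{\rm app}\to0$ in $C([0,T];H^r)$ for every $r<s$. If $U_k(0)\to U_0$ in $H^s$, this holds for $r=s$ as well.
\end{theorem}

\begin{theorem}\label{life}
\ 

{\rm(a)} There is $c>0$, depending only on $\Om$ and $s$, such that
\[
T_*\ge\min\Big\{T_E,\ \frac c{|\beta+2|\,|\al(U_0)|_s}\Big\}.
\]

{\rm(b)} If $\min(\la_1,\la_2)$ is bounded over all resonances $\la_1+\la_2=\la_3$ of $\Om$, then $T_*=T_E$ for all data.

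{\rm(c)} For a residual set of embeddings $\iota\in C^\infty(\overline\Om,\RR^n)$, the domain $\iota(\Om)$ has simple Neumann spectrum and no resonances. In such a domain $T_*=T_E$ for all data, and $a_\la(t)=e^{i\beta\bar q_0\la t/2}a_\la(0)$.
\end{theorem}

When $n=2$ we have $T_E=\infty$ \cite{Ka}, so in a generic plane domain Theorems \ref{exist} and \ref{conv} hold on every finite interval.

\begin{rema}\label{sharp}
The rate in \eqref{rate} is optimal. Given a convergent sequence of amplitudes $A=A(k)\in[k^{-1/2},1]$, there are data with $Pu_k(0)=v(0)$ and $A_k$ comparable to $A$ such that $\sup_{[0,T]}\|\zeta_k-\eta\|_1\ge cA/\sqrt k$ for large $k$. We prove this at the end of section \ref{proofs}.
\end{rema}

\subsection{Discussion and earlier work}

In Theorems 3.1 and 3.2 of \cite{DE} it is assumed that $B_k=O(k^{-1/2})$ and that $u_k(0)$ converges in $H^s$. Then $a=0$, so $T_*=T_E$ in every domain. For the pressure laws of Assumption \ref{eos}, our theorems then give the conclusions of those two theorems, and they improve the rate for the flows from $k^{-1/2}$ (section 8 of \cite{DE}) to $k^{-1}$. By Theorem \ref{life}(a), a fixed small bound on the sound suffices in every domain to reach a given $T<T_E$. By Theorem \ref{life}(c), no smallness is needed in a generic domain. We do not discuss the differentiable dependence on the data that is also proved in \cite{DE}.

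For ill-prepared data in a bounded domain, existence on a short interval independent of $k$ was obtained by Secchi \cite{Se} and, with entropy, by Alazard \cite{Al}. Secchi proved strong convergence of $Pu_k$, without a rate. Convergence of $u_k$ to $v$ in the norm of the data, which is possible only when the sound disappears in the limit, is studied in \cite{E,BV,Se,DE}.

The best rates that we know are due to Cheng \cite{C1,C2}. For $n=2,3$ he bounds $Pu_k-v$, and the error in a transported scalar, by $k^{-1/2}$ for ill-prepared data and by $k^{-1}$ for well-prepared data. These bounds are in $H^{s-3}$ and hold on an interval of length proportional to $1/\|U_k(0)\|_s$. Estimate \eqref{rate} recovers all three lost derivatives in Lagrangian coordinates, and two of them in Eulerian coordinates. As far as we know, the threshold $T_*$, its value in generic domains, and the $H^s$ convergence in the presence of sound are also new for bounded domains.

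Several of our tools come from elsewhere. Averaging after removing the free waves, and continuing the solution for as long as the averaged system allows, is Schochet's method for the torus \cite{Sc2}; see \cite{Ma,Da} for the periodic version of \eqref{avg}. Generic domains were used to exclude resonances in rotating fluids by Babin, Mahalov and Nicolaenko \cite{BMN}. Estimating material derivatives, and correcting the data to make them compatible, follow \cite{E,DE}. Cheng uses the continuity equation to show that the time integral of $Qu$ is small. We combine this with Kelvin's theorem in Lagrangian coordinates, in the spirit of \cite{EM}. The proof of $H^s$ convergence adapts an argument of Bona and Smith \cite{BS}. Section \ref{generic} uses Henry's method of oscillating boundary perturbations \cite{He}. Generic simplicity is known \cite{He}, as is generic non-resonance of the Dirichlet eigenvalues \cite{PS}, but we need the square roots of the Neumann eigenvalues.

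One would like to know that $T_*=T_E$ in \emph{every} smooth bounded domain, and we have neither proved nor disproved this. By Theorem \ref{life}(b), a counterexample must have resonances in which all three frequencies are arbitrarily large. Some information on the geometry is needed, since in the flat channel $\mathbb T^{n-1}\times(0,1)$ a simple wave parallel to the walls breaks in a time of order one. We also say nothing about variable entropy, where the frequencies change with time and the sound acts back on the flow \cite{MS,DG}.

\section{Estimates for $q$ and Its Material Derivatives}\label{estimates}

In this section we fix a real $\sigma>\frac n2+1$ and $R>0$, and consider states with $\|U\|_\sigma\le R$. We take $\ep$ so small that $\frac12\le b\le2$ and $\rho$ stays close to $1$. Constants depend on $\sigma$ and $R$, but not on $\ep$. Note that $(b-1)/\ep$ is bounded in $H^\sigma$.

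Let $\cD=\ep(\partial_t+\nabla_u)$ and $U^{(j)}=(q^{(j)},u^{(j)})=\cD^jU$. From \eqref{sys} and the identity $\cD\nabla\phi=\nabla\cD\phi-\ep(Du)^T\nabla\phi$ we get
\begin{equation}\label{rec}
\begin{gathered}
u^{(j+1)}=-\nabla q^{(j)}+\ep f_j,\qquad q^{(j+1)}=-b\dive u^{(j)}+\ep g_j,\\
\cD^j\langle u,\nu\rangle=\langle u^{(j)},\nu\rangle-\ep h_j,
\end{gathered}
\end{equation}
where $f_0$, $g_0$ and $h_0$ vanish, and
\begin{align*}
f_{j+1}&=\cD f_j+(Du)^T\nabla q^{(j)},\\
g_{j+1}&=\cD g_j+b\operatorname{tr}(Du\,Du^{(j)})-b_k'(\ep q)q^{(1)}\dive u^{(j)},\\
h_{j+1}&=\cD h_j-\langle u^{(j)},\nabla_u\nu\rangle .
\end{align*}
For $w\ge1$, call a component of $\nabla U^{(w-1)}$, or the function $q^{(w)}$, a \emph{factor of weight $w$}. Applying $\cD$ to such a factor gives a factor of weight $w+1$, plus $\ep$ times products of factors of weights $1$ and $w$. By induction, $f_j$ and $g_j$ are finite sums of terms
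\begin{equation}\label{termf}
\ep^{r-2}c(\ep q)F_1\cdots F_r,\qquad r\ge2,
\end{equation}
where the factors $F_l$ have total weight $j+1$. Similarly, $h_j$ is a finite sum of terms
\begin{equation}\label{termh}
\ep^{r-2}c(x)u^{(i_1)}\cdots u^{(i_r)},\qquad r\ge2,\qquad i_1+\dots+i_r+r-1=j,
\end{equation}
and $\cD h_j$ has the same form as $h_{j+1}$. The functions $c$ are smooth, with bounds independent of $k$.

These formulas express all the quantities through $U$ at one time, and they serve as definitions when $U$ is an initial datum. Compatibility to order $\ell$ means that $\langle u^{(j)},\nu\rangle=\ep h_j$ on $\partial\Om$ for $j\le\ell$.

\begin{lemma}\label{low}
For integers $0\le j\le\sigma$, the functions $U^{(j)}$, $f_j$, $g_j$ and $h_{j+1}$ are bounded in $H^{\sigma-j}$. They are Lipschitz functions of $U\in H^\sigma$, uniformly in $\ep$.
\end{lemma}

\begin{proof}
Suppose the claim holds for $U^{(i)}$, $i\le j$. A factor of weight $w\le j$ then lies in $H^{\sigma-w}$. By \eqref{product}, $H^{\sigma-w}\cdot H^{\sigma-w'}\subset H^{\sigma-(w+w'-1)}$ whenever the last exponent is nonnegative. Hence each term \eqref{termf} lies in $H^{\sigma-j}$. Likewise $H^{\sigma-i}\cdot H^{\sigma-i'}\subset H^{\sigma-i-i'}$, and the indices in a term of $h_{j+1}$ add up to at most $j$. If $j+1\le\sigma$, \eqref{rec} now gives the claim for $U^{(j+1)}$.
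\end{proof}

Let $m$ be the integer with $m-1\le\sigma<m$. We measure the sound by
\[
N=\sum_{j=0}^m\|q^{(j)}\|_{m-j}+\sum_{j=1}^m\|u^{(j)}\|_{m-j},
\]
in which $\|u\|_m$ does not appear. For two states, $N(U,\tilde U)$ denotes the same sum with $U^{(j)}-\tilde U^{(j)}$ in place of $U^{(j)}$.

\begin{lemma}\label{top}
Let $q\in H^m$ and $\dive u\in H^{m-1}$. Then:

{\rm(i)} $C^{-1}(\|q\|_m+\|\dive u\|_{m-1})\le N\le C(\|q\|_m+\|\dive u\|_{m-1}+\ep)$.

{\rm(ii)} $\|f_m\|_0+\|g_m\|_0+\|h_m\|_1+\|\cD h_m\|_0\le C(N+\ep)$.

{\rm(iii)} If $U$ is compatible to order $m-1$, then $N\le C(\|U^{(m)}\|_0+|\bar q|+\ep)$.

{\rm(iv)} If $U$ and $\tilde U$ are compatible to order $m-1$ and bounded by $M$ in $H^m$, then
\[
N(U,\tilde U)\le C_M(\|U^{(m)}-\tilde U^{(m)}\|_0+\|q-\tilde q\|_0+\ep).
\]
Moreover, the differences of the four functions in {\rm(ii)} are bounded, in the same norms, by $C_M(N(U,\tilde U)+\|U-\tilde U\|_\sigma+\ep)$.
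\end{lemma}

\begin{proof}
(i) We have $U^{(1)}=-(b\dive u,\nabla q)$. For $1\le j\le m-1$, \eqref{rec} and Lemma \ref{low} give $\|U^{(j+1)}\|_{m-j-1}\le C\|U^{(j)}\|_{m-j}+C\ep$.

(ii) Consider a term \eqref{termf} of total weight $m+1$. If all weights equal $1$, then $r=m+1>2$ and the term is $O(\ep)$. Otherwise take a factor of largest weight $w$, so that $2\le w\le m$. Its $H^{m-w}$ norm is at most $CN$. The other factors have total weight $m+1-w\le m-1$, so their product is bounded in $H^{\sigma-(m+1-w)}$. The two exponents are nonnegative and add up to $\sigma-1>n/2$. Hence the term is $O(N)$ in $L^2$.

A term of $h_m$ or $\cD h_m$ whose indices all vanish is $O(\ep)$. In any other term let $i\ge1$ be the largest index, so that $\|u^{(i)}\|_{m-i}\le N$. The product of the remaining functions is bounded in $H^{\sigma-m+1+i}$ for $h_m$, and in $H^{\sigma-m+i}$ for $\cD h_m$. Now apply \eqref{product}.

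(iii) For $1\le j\le m-1$, \eqref{rec} and compatibility give
\begin{equation}\label{neu}
\begin{aligned}
\Delta q^{(j-1)}&=b^{-1}(q^{(j+1)}-\ep g_j)+\ep\dive f_{j-1}&&\text{in }\Om,\\
\nabla_\nu q^{(j-1)}&=\ep(\langle f_{j-1},\nu\rangle-h_j)&&\text{on }\partial\Om.
\end{aligned}
\end{equation}
By Lemma \ref{low} and the estimate for the Neumann problem,
\[
\|\nabla q^{(j-1)}\|_{m-j}\le C(\|q^{(j+1)}\|_{m-j-1}+\ep).
\]
Also $\|\nabla q^{(m-1)}\|_0\le\|u^{(m)}\|_0+C\ep$. For $1\le j\le m-1$ we have
\[
\int_\Om b^{-1}q^{(j)}=-\ep\int_{\partial\Om}h_{j-1}+\ep\int_\Om b^{-1}g_{j-1},
\]
so the mean of $q^{(j)}$ is $O(\ep)$. Descending induction on $j$ and Poincar\'e's inequality bound all the $q^{(j)}$. The first equation of \eqref{rec} then bounds the $u^{(j)}$, $j\ge1$.

(iv) Here $(b^{-1}-1)q^{(j+1)}$ is $O(\ep)$ in $H^{m-j-1}$. Thus the relations used in (iii) are linear with constant coefficients, up to errors $O(\ep)$, and we may subtract them. For the last assertion, subtract corresponding terms in (ii) one factor at a time, and use the Lipschitz bounds of Lemma \ref{low}.
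\end{proof}

Let $U$ be an $H^m$ solution on $[0,T]$ with $\|U\|_\sigma\le R$. Consider the linear problem for $Z=(y,z)$:
\begin{equation}\label{lin}
\dot y+\ep^{-1}b\dive z=G,\qquad\dot z+\ep^{-1}\nabla y=F,\qquad\langle z,\nu\rangle=0\ \text{ on }\partial\Om.
\end{equation}
After the first equation is divided by $b$, this is a symmetric system with Lipschitz coefficients. Its boundary matrix has constant rank, and the boundary condition is maximal nonnegative. For such systems weak $L^2$ solutions are strong \cite{Ra}, and so they obey the energy identity. The terms containing $\ep^{-1}$ cancel in the derivative of $\int(y^2/b+|z|^2)$. Since $\dive u$ and $\dot b=b_k'(\ep q)q^{(1)}$ are uniformly bounded, a weak solution in $C([0,T];L^2)$ satisfies
\begin{equation}\label{energy}
\|Z(t)\|_0\le C\Big(\|Z(0)\|_0+\int_0^t\|(G,F)\|_0\Big),\qquad C=C(R,T).
\end{equation}

\begin{prop}\label{apriori}
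Let $U$ be an $H^m$ solution on $[0,T]$ with $\|U\|_\sigma\le R$. Then, with $C=C(R,T)$,
\begin{gather*}
\|q(t)\|_m+\|\dive u(t)\|_{m-1}\le C(\|q(0)\|_m+\|\dive u(0)\|_{m-1}+\ep),\\
\|U(t)\|_m\le C(\|U(0)\|_m+1).
\end{gather*}
\end{prop}

\begin{proof}
Put
\begin{equation}\label{defZ}
Z=(q^{(m)},\,u^{(m)}-\ep h_m\nu)\in C([0,T];L^2).
\end{equation}
The first line of \eqref{rec} holds for $j=m$ in the sense of distributions. So $Z$ solves the equations in \eqref{lin}, with
\[
G=g_m-b\dive(h_m\nu),\qquad F=f_m-\cD(h_m\nu).
\]
Near $\partial\Om$ we have $\langle z,\nu\rangle=\cD\chi$, where $\chi=\langle u^{(m-1)},\nu\rangle-\ep h_{m-1}$ belongs to $H^1((0,T)\times\Om)$ and vanishes on the lateral boundary. Since $\cD$ is tangential, the boundary condition holds weakly. (Test against cutoffs in the distance to $\partial\Om$, and move $\cD$ onto the test function.)

By Lemma \ref{top}(ii), $\|(G,F)\|_0\le C(N+\ep)$. By Lemma \ref{low}, $\|Z-U^{(m)}\|_0\le C\ep$. Conservation of mass gives $|\bar q(t)-\bar q(0)|\le C\ep$. Therefore \eqref{energy} and Lemma \ref{top}(iii) yield
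\[
N(t)\le C\Big(N(0)+\ep+\int_0^tN\Big).
\]
The first estimate follows from Gronwall's inequality and Lemma \ref{top}(i).

The vorticity $\omega=\curl u$ satisfies $\dot\omega+\omega Du+(Du)^T\omega=0$. As $u$ is tangent to the boundary and $\|Du\|_{L^\infty}\le CR$, the usual transport estimate gives
\[
\|\omega(t)\|_{m-1}\le\|\omega(0)\|_{m-1}+C\int_0^t\|u\|_m .
\]
Combine this with the first estimate, \eqref{hodge} and Gronwall's inequality.
\end{proof}

We next construct compatible data. For $m\in\{s,s+1\}$ let $X^m$ be the space of $U$ with $\langle u,\nu\rangle=0$ on $\partial\Om$ and $\|q\|_m+\|u\|_s+\|\dive u\|_{m-1}<\infty$. Define
\[
\Phi_\ep(U)=\big(\langle u^{(j)},\nu\rangle-\ep h_j\big)_{j=1}^{m-1}\in Y=\prod_{j=1}^{m-1}H^{m-j-\frac12}(\partial\Om).
\]

\begin{lemma}\label{compat}
Let $U$ lie in a bounded subset of $X^m$, and let $\ep$ be small depending on that subset. There is $U'=U+(q',\nabla\chi')\in X^m$, compatible to order $m-1$, with $\|(q',\nabla\chi')\|_m\le C\|\Phi_\ep(U)\|_Y$. If $\al(U)\in\cA^m$, then $\|\Phi_\ep(U)\|_Y\le C\ep\|U\|_{X^m}$.
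\end{lemma}

\begin{proof}
By \eqref{rec} and Lemma \ref{low} with $\sigma=s$, we have $\Phi_\ep=\Phi_0+\ep\Psi_\ep$. Here $\Psi_\ep(0)=0$, and $\Psi_\ep:X^m\to Y$ is Lipschitz on bounded sets, uniformly in $\ep$. The map $\Phi_0$ is linear. Its $j$th component is $-\nabla_\nu\Delta^iq$ if $j=2i+1$, and $\nabla_\nu\Delta^i\dive u$ if $j=2i+2$. It vanishes on $(\bar q,Pu)$ and on each eigenmode, so by \eqref{expand} it vanishes when $\al(U)\in\cA^m$.

By the trace theorem for normal systems of boundary operators \cite{LM}, $\Phi_0$ has a bounded right inverse $\Gamma$ whose values are pairs $(q',\nabla\chi')\in H^m$ with $\nabla_\nu\chi'=0$. The equation $\Phi_\ep(U+\Gamma y)=0$ reads
\[
y=-\Phi_\ep(U)-\ep\big(\Psi_\ep(U+\Gamma y)-\Psi_\ep(U)\big).
\]
For small $\ep$ the right side is a contraction of the ball of radius $2\|\Phi_\ep(U)\|_Y$.
\end{proof}

\begin{lemma}\label{modes}
Let $U$ be compatible to order $s-1$, with $\|U\|_s\le M$. For each $\la\in\Sigma$,
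\[
\|\al_\la(U^{(s)})-(i\la)^s\al_\la(U)\|_0\le C_{M,\la}\,\ep .
\]
Consequently, if such states converge in $L^2$ as $\ep\to0$, the amplitudes of the limit have norm at most $C_M$ in $\cA^s$.
\end{lemma}

\begin{proof}
Insert \eqref{rec} into \eqref{alpha} and integrate by parts. Since $b-1$ and the boundary values of $\langle u^{(j)},\nu\rangle$ are $O(\ep)$, we get $\al_\la(U^{(j+1)})=i\la\al_\la(U^{(j)})+O(\ep)$ for $j\le s-1$. For the consequence, sum over $|\la|\le\Lambda$, use $|\al(U^{(s)})|_0\le C_M$, and let first $\ep\to0$ and then $\Lambda\to\infty$.
\end{proof}

\section{The Averaged Equation}\label{sound}

For $a\in\cA^s$ put $S_a(\tau)=\sum_\la e^{i\la\tau}a_\la$. This is a real almost periodic function of $\tau$, and $\|\partial_\tau^jS_a(\tau)\|_{s-j}\le C|a|_s$ for $0\le j\le s$. Let $\mathcal M$ denote the mean value in $\tau$, and let $\kappa=(\beta+2)/4$. The last term of \eqref{avg} is understood as
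\[
\kappa\,\Pi_\la\mathcal M\big[e^{-i\la\tau}\partial_\tau(S_a^2)\big].
\]

\begin{prop}\label{wp}
Let $a(0)\in\cA^s$. There is $T_*\in(0,T_E]$ such that, for $T<T_E$, equation \eqref{avg} has a solution in $L^\infty([0,T];\cA^s)$ if and only if $T<T_*$. The solution is unique, and parts {\rm(a)} and {\rm(b)} of Theorem \ref{life} hold.
\end{prop}

\begin{proof}
Truncate \eqref{avg} to $|\la|\le\Lambda$ and write $S=S_a$. The linear terms are skew on each $E_\la$, so
\[
\frac12\frac d{dt}|a|_j^2=\kappa\,\mathcal M\int_\Om\partial_\tau^{j+1}(S^2)\,\partial_\tau^jS .
\]
For $j=0$ the integrand is a $\tau$-derivative, so $|a|_0$ is conserved. For $j=s$, expand by Leibniz's rule. The term $2S\,\partial_\tau^{s+1}S\,\partial_\tau^sS$ has the same mean as $-\partial_\tau S(\partial_\tau^sS)^2$. So the right side is $\kappa$ times a fixed linear combination of the quantities
\begin{equation}\label{tri}
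\mathcal M\int_\Om\partial_\tau^iS\;\partial_\tau^{s+1-i}S\;\partial_\tau^sS,\qquad1\le i\le s .
\end{equation}
Since $H^{s-i}\cdot H^{i-1}\subset L^2$, each of these is at most $C|a|_s^3$. Hence $\frac d{dt}|a|_s\le C|\kappa||a|_s^2$, where $C$ depends only on $\Om$ and $s$.

Suppose now that $\min(\la_1,\la_2)\le\Lambda_0$ for all resonances. Split $S=S^\flat+S^\sharp$, where $S^\flat$ contains the frequencies $|\la|\le\Lambda_0$. The part of \eqref{tri} with three factors $S^\sharp$ vanishes, because no three of their frequencies add up to zero. Every other part has a factor $S^\flat$, whose amplitudes have $\cA^s$ norm at most $\Lambda_0^s|a|_0$. In this case $\frac d{dt}|a|_s\le C|a(0)|_0|a|_s$.

On the intervals asserted in Theorem \ref{life}(a) and (b), the truncated solutions are therefore locally bounded in $\cA^s$, uniformly in $\Lambda$. Each component is uniformly Lipschitz in $t$. A subsequence converges locally uniformly in $\cA^r$ for all $r<s$, and the limit solves \eqref{avg}.

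If $a$ and $a'$ are two solutions and $d=a-a'$, then
\[
\frac12\frac d{dt}|d|_0^2=\kappa\,\mathcal M\int_\Om\partial_\tau\big((S_a+S_{a'})S_d\big)S_d=\frac\kappa2\,\mathcal M\int_\Om\partial_\tau(S_a+S_{a'})\,S_d^2\le C|d|_0^2 .
\]
This proves uniqueness. A bounded solution on $[0,T]$ has $a(T)\in\cA^s$, so it continues past $T$ if $T<T_E$.
\end{proof}

\section{Proofs of Main Theorems}\label{proofs}

From now on $\sigma=s-\frac14$ unless we say otherwise. Then $\sigma>\frac n2+1$, and section \ref{estimates} applies with $m=s$. We first identify the limit of bounded solutions.

\begin{lemma}\label{average}
Let $k\to\infty$ along a sequence. Let $U_k$ be $H^s$ solutions on intervals $[0,T_k]$, uniformly bounded in $H^s$, with $T_k\to T'<\infty$ and $U_k(0)\to U_0$ in $L^2$. Then $T'<T_*$, and
\[
\sup_{[0,T_k]}\|U_k-U_k^{\rm app}\|_r\to0\qquad\text{for all }r<s .
\]
\end{lemma}

\begin{proof}
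Let $a^k_\la(t)=e^{-i\la t/\ep}\al_\la(U_k(t))$. For real $\varphi\in E_\la$, \eqref{sys} gives
\begin{equation}\label{modeeq}
\begin{split}
\frac d{dt}\int_\Om a_\la^k\varphi=e^{-i\la t/\ep}\Big[&-\frac12\int_\Om\Big(\nabla_uq+\frac{b-1}\ep\dive u\Big)\varphi\\
&+\frac i{2\la}\int_\Om\langle\nabla_uu,\nabla\varphi\rangle\Big].
\end{split}
\end{equation}
Also $\partial_tPu_k=-P(\nabla_{u_k}u_k)$. So each $a_\la^k$ is uniformly Lipschitz in $t$, and so is $Pu_k$ with values in $H^{s-1}$. Extend these functions as constants beyond $T_k$. Along a subsequence they converge uniformly, $a^k_\la$ to some $a_\la$ and $Pu_k$ to some $v$ in $H^\sigma$. The limit $v$ is bounded in $H^s$, and $a$ is bounded in $\cA^s$ by Lemma \ref{modes}. By conservation of mass, $\bar q_k\to\bar q_0$ uniformly.

Form $U_k^{\rm app}$ from these limits. Since $|\al(U_k)|_1\le C\|U_k\|_1$, the high modes are uniformly small in $L^2$, and \eqref{expand} shows that $U_k-U^{\rm app}_k\to0$ in $L^2$. By interpolation this holds in $H^r$ for $r<s$. It remains to check that $v$ and $a$ solve \eqref{incomp} and \eqref{avg} on $[0,T']$. Uniqueness then gives $T'<T_*$ and the convergence of the whole sequence.

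Integrate the two equations in time. With error $o(1)$ we may replace $U_k$ by $U_k^{\rm app}$, and $(b-1)/\ep$ by $\beta q$. We may also truncate the series for $W[a]$, since its tails are uniformly small in $H^\sigma$. By the Riemann--Lebesgue lemma, only the terms of total frequency zero survive. In the equation for $Pu_k$, the terms quadratic in the sound form a gradient, and those linear in the sound oscillate. This gives \eqref{incomp}.

In \eqref{modeeq} three kinds of terms survive. Since $\dive(\frac i\la\nabla a_\la)=-i\la a_\la$, the constant $\bar q_0$ contributes $\frac i2\beta\bar q_0\la\int a_\la\varphi$. The terms containing $v$ are
\[
-\frac12\int_\Om\varphi\nabla_va_\la-\frac1{2\la^2}\int_\Om\langle\nabla_v\nabla a_\la+\nabla_{\nabla a_\la}v,\nabla\varphi\rangle .
\]
Integration by parts, with $v=Pv$ and $\nabla_\nu a_\la=0$, gives
\[
\int_\Om\langle\nabla_{\nabla a_\la}v,\nabla\varphi\rangle=-\la^2\int_\Om\varphi\nabla_va_\la+\int_\Om\langle\nabla_v\nabla a_\la,\nabla\varphi\rangle,
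\]
so these terms add up to $-\int(K_\la a_\la)\varphi$.

Finally, let $\la'+\la''=\la$ and $I=\int\varphi a_{\la'}a_{\la''}$. Green's formula gives
\[
\int_\Om\varphi\langle\nabla a_{\la'},\nabla a_{\la''}\rangle=\tfrac12(\la'^2+\la''^2-\la^2)I=-\la'\la''I .
\]
For a gradient field, $\nabla_uu=\frac12\nabla|u|^2$. Hence the three nonlinear terms of \eqref{modeeq} contribute $\frac i2\la''I$, $\frac i2\beta\la'I$ and $\frac i4\la I$. Symmetrizing in $\la'$ and $\la''$ we get $\frac i4(\beta+2)\la I$, as in \eqref{avg}.
\end{proof}

This proves Theorem \ref{exist}(b). We need the rest of that theorem in a form that is uniform near $U_0$.

\begin{prop}\label{uniform}
Let $T<T_*$ and $M_1>0$. There are $\delta,M,C,k_0>0$ with the following properties. Let $k\ge k_0$, and let $U(0)$ be compatible to order $s-1$, with $\|U(0)\|_s\le M_1$ and $\|U(0)-U_0\|_0\le\delta$.

{\rm(i)} The solution exists on $[0,T]$, and $\|U\|_s\le M$.

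{\rm(ii)} Two such solutions satisfy $\|U-\tilde U\|_0\le C\|U(0)-\tilde U(0)\|_0$.

{\rm(iii)} Suppose that $U(0)\in X^{s+1}$ is compatible to order $s$, and put $B=\|q(0)\|_{s+1}+\|\dive u(0)\|_s$. If $B\le B_0$ and $k\ge k_1(B_0)$, then $\|q\|_{s+1}+\|\dive u\|_s\le C(B+\ep)$ on $[0,T]$.
\end{prop}

\begin{proof}
(i) Let
\[
R=1+\sup_{t\le T,\ \tau\in\RR}\big\|(\bar q_0,v(t))+W[a(t)](\tau)\big\|_\sigma .
\]
As long as $t\le T$ and $\|U\|_\sigma\le R$, Proposition \ref{apriori} bounds $\|U\|_s$ by a constant $M$, and the solution continues. Suppose that no $\delta$ and $k_0$ ensure $\|U\|_\sigma<R$ on $[0,T]$. Then there are a sequence $k\to\infty$ and data converging to $U_0$ in $L^2$, hence in $H^\sigma$, for which $\|U_k\|_\sigma$ first reaches $R$ at a time $T_k\le T$. Along a subsequence $T_k$ converges, and Lemma \ref{average} gives $\|U_k(T_k)\|_\sigma\le R-1+o(1)$. This is a contradiction.

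(ii) The difference solves \eqref{lin} with source
\[
-\nabla_{u-\tilde u}\tilde U-\big(\ep^{-1}(b-\tilde b)\dive\tilde u,\,0\big),
\]
whose $L^2$ norm is at most $C\|U-\tilde U\|_0$. Apply \eqref{energy}.

(iii) We use (i) and (ii) with $M_1+1$ in place of $M_1$, and halve $\delta$. Fix $k$, and choose $w_l=Pw_l\in H^{s+1}$ converging to $Pu(0)$ in $H^s$. The states $(q(0),Qu(0)+w_l)$ belong to $H^{s+1}$ and converge to $U(0)$ in $X^{s+1}$. So $\Phi_\ep$ tends to zero along them. Lemma \ref{compat} corrects them to data in $H^{s+1}$ that are compatible to order $s$ and still converge to $U(0)$ in $X^{s+1}$.

By (i), the corresponding solutions are bounded in $H^s$ on $[0,T]$. Proposition \ref{apriori}, with $\sigma=s$ and $m=s+1$, shows that they are $H^{s+1}$ solutions on all of $[0,T]$. It also gives the desired estimate for them, with a constant depending only on $M$ and $T$. By (ii) they converge to $U$ in $L^2$ at each time, and the estimate passes to the weak limit.
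\end{proof}

Parts (a) and (c) of Theorem \ref{exist} follow from Propositions \ref{uniform} and \ref{apriori}.

\begin{proof}[Proof of Theorem \ref{conv}{\rm(a)}]
We drop the index $k$ and write
\[
w=Pu,\qquad\theta=\zeta\circ\eta^{-1},\qquad d(t)=\|\zeta-\eta\|_s,\qquad\delta=\|w(0)-v(0)\|_s .
\]
Since $u$ and $v$ are bounded in $H^s$, composition with $\zeta^{\pm1}$, $\eta^{\pm1}$ or $\theta^{\pm1}$ is uniformly bounded on $H^j$ for $0\le j\le s$. In particular $\|\theta-\id\|_s\le Cd$. We claim that $Y=w\circ\theta-v$ satisfies
\begin{equation}\label{kelvin}
\|Y\|_s\le C(d+\delta).
\end{equation}

For a diffeomorphism $\xi$ let $\xi^*w=(D\xi)^T(w\circ\xi)$. This operation preserves gradients, and $\curl\xi^*w=(D\xi)^T((\curl w)\circ\xi)D\xi$. By the equations of motion, $\partial_t(\zeta^*u)$ and $\partial_t(\eta^*v)$ are gradients. Hence
\begin{equation}\label{weber}
\theta^*w=v+e+\nabla\chi,\qquad e=(\eta^{-1})^*(w(0)-v(0)),
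\end{equation}
for some function $\chi$, and $\|e\|_0+\|\curl e\|_{s-1}\le C\delta$.

We estimate the four terms on the right of \eqref{hodge}. Since $H^{s-1}$ is an algebra,
\[
\|D(w\circ\theta)-(Dw)\circ\theta\|_{s-1}\le Cd .
\]
As $w$ and $v$ are divergence free, $\|\dive Y\|_{s-1}\le Cd$. The curl of \eqref{weber} gives $\|(\curl w)\circ\theta-\curl v\|_{s-1}\le C(d+\delta)$, so the same bound holds for $\curl Y$. Because $\theta$ preserves $\partial\Om$, we have there $\langle Y,\nu\rangle=\langle w\circ\theta,\nu-\nu\circ\theta\rangle$, and the right side is $O(d)$ in $H^s(\Om)$. Lastly, \eqref{weber} gives $PY=P\big((I-(D\theta)^T)(w\circ\theta)+e\big)$, which is $O(d+\delta)$ in $L^2$. This proves \eqref{kelvin}.

Now let $\psi=\nabla\Delta^{-1}(\rho-\bar\rho)$, where $\bar\rho$ is the mean of $\rho$ and $\Delta^{-1}$ is taken with Neumann conditions. By Theorem \ref{exist}(a),
\[
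\|\psi\|_{s+1}\le C\|\rho-1\|_s\le C\ep(A_k+\ep).
\]
The continuity equation says that $\partial_t\psi=-Q(\rho u)$. Therefore
\[
\partial_t(\zeta+\psi\circ\zeta)=w\circ\zeta+\big(\nabla_u\psi-Q((\rho-1)u)\big)\circ\zeta,
\]
and the last term is $O(\ep(A_k+\ep))$ in $H^s$. Subtract $\partial_t\eta=v\circ\eta$ and integrate. Since $w\circ\zeta-v\circ\eta=Y\circ\eta$, \eqref{kelvin} yields
\[
d(t)\le C\ep(A_k+\ep)+C\int_0^t(d+\delta).
\]
Gronwall's inequality and \eqref{kelvin} bound the first two terms of \eqref{rate}. For the third, use $(w-v)\circ\theta=Y+v-v\circ\theta$ and \eqref{compose}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}{\rm(b)}]
The case $r<s$ is Lemma \ref{average}. Suppose that $U_k(0)\to U_0$ in $H^s$. By (a), $(Pu_k)\circ\zeta_k\to v\circ\eta$ and $\zeta_k\to\eta$ in $H^s$, uniformly in $t$. Composition and inversion are continuous, so $Pu_k\to v$ in $C([0,T];H^s)$. It remains to treat $(q_k,Qu_k)$.

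For large $\Lambda$, let $a^\Lambda$ be the part of $a(0)$ with $|\la|\le\Lambda$, and let $\delta_\Lambda=|a(0)-a^\Lambda|_s$. Apply Lemma \ref{compat}, with $m=s+1$, to $(\bar q_0,Pu_k(0))+W[a^\Lambda](0)$. For fixed $\Lambda$ the correction is $O(\ep)$ in $H^{s+1}$. Let $\tilde U$ be the solution with the corrected datum, and write $U=U_k$.

Below, $o(1)$ refers to $k\to\infty$ with $\Lambda$ fixed, and $C$ does not depend on $\Lambda$. We have
\[
\|U(0)-\tilde U(0)\|_s\le C\delta_\Lambda+o(1),\qquad\|U(0)-\tilde U(0)\|_0\le C\Lambda^{-s}+o(1).
\]
So Proposition \ref{uniform} applies. Together with interpolation, it gives on $[0,T]$
\begin{equation}\label{bs}
\begin{gathered}
\|\tilde U\|_s\le C,\qquad\|\tilde q\|_{s+1}+\|\dive\tilde u\|_s\le C\Lambda,\\
\|U-\tilde U\|_r\le C\Lambda^{r-s}+o(1)\qquad(0\le r\le s).
\end{gathered}
\end{equation}
Define $Z$ and $\tilde Z=(\tilde y,\tilde z)$ by \eqref{defZ} with $m=s$. By Lemmas \ref{low} and \ref{top}(i), used with $\sigma=s$, we have $\|\tilde Z\|_1\le C\Lambda$. The difference $Z-\tilde Z$ solves \eqref{lin}, with the coefficients of $U$ and the source
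\[
(G-\tilde G,F-\tilde F)-\nabla_{u-\tilde u}\tilde Z-\big(\ep^{-1}(b-\tilde b)\dive\tilde z,\,0\big).
\]
By Lemma \ref{top}(iv), and since $H^{\sigma-1}\subset L^\infty$, its $L^2$ norm is at most
\[
C\big(\|Z-\tilde Z\|_0+\|U-\tilde U\|_\sigma+\Lambda\|U-\tilde U\|_{\sigma-1}+\ep\big).
\]
By \eqref{bs}, the two middle terms are at most $C\Lambda^{-1/4}+o(1)$. So \eqref{energy}, Gronwall's inequality and Lemma \ref{top}(iv) give
\begin{equation}\label{close}
\|Z-\tilde Z\|_0+\|q-\tilde q\|_s+\|Q(u-\tilde u)\|_s\le C(\delta_\Lambda+\Lambda^{-1/4})+o(1)
\end{equation}
uniformly on $[0,T]$.

For fixed $\Lambda$, $\tilde Z$ ranges in a precompact subset of $L^2$, and $(\tilde q,Q\tilde u)$ in a precompact subset of $H^s$. Since $\Lambda$ is arbitrary, \eqref{close} has two consequences. First, for any $k\to\infty$ and $t_k\in[0,T]$, the sequence $(q_k,Qu_k)(t_k)$ is precompact in $H^s$. Second,
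\[
\lim_{\Lambda'\to\infty}\ \limsup_{k\to\infty}\ \sup_{t\le T}\sum_{|\la|>\Lambda'}\|\al_\la(Z(t))\|_0^2=0 .
\]
By Lemmas \ref{modes} and \ref{average}, $\|\al_\la(Z(t))\|_0\to|\la|^s\|a_\la(t)\|_0$ for each $\la$ and $t$. So the tails of $a(t)$ are uniformly small in $\cA^s$, and $W[a(t)](\tau)$ ranges in a precompact subset of $H^s$.

Thus $(q_k-\bar q_0,Qu_k)(t_k)-W[a(t_k)](t_k/\ep)$ is precompact in $H^s$. It tends to zero in $L^2$, hence also in $H^s$. As the times $t_k$ are arbitrary, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Remark \ref{sharp}]
Take $\la>0$ and a real $\varphi\in E_\la$ with $\|\varphi\|_0=1$. Lemma \ref{compat} gives compatible data $(A\varphi,0)+O(\ep A)$ with $Pu(0)=0$. Then $v=0$ and $\eta=\id$, and $Pu=0$ by \eqref{weber}. By Theorem \ref{exist}(a), $\|U\|_s\le CA$, so the right side of \eqref{modeeq} is $O(A^2)$. At the time $t=\pi\ep/\la$ we therefore have $\int q\varphi=-A+O(\ep A)$, and also $\|\zeta-\id\|_s\le C\ep A$. Since $(\rho\circ\zeta)\det D\zeta=\rho(0)$,
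\[
C\|\zeta-\id\|_1\ge\|\rho\circ\zeta-\rho(0)\|_0\ge\|\rho-\rho(0)\|_0-C\ep^2A^2\ge\ep A
\]
for large $k$.
\end{proof}

\section{Absence of Resonances in Generic Domains}\label{generic}

Here we prove Theorem \ref{life}(c). The embeddings of $\overline\Om$ form an open subset of $C^\infty(\overline\Om,\RR^n)$, hence a Baire space. The positive Neumann eigenvalues $\mu_1\le\mu_2\le\cdots$ of the image are continuous on it. It is enough to show that none of the closed conditions
\[
\mu_i=\mu_{i+1},\qquad\sqrt{\mu_i}+\sqrt{\mu_j}=\sqrt{\mu_l}
\]
holds throughout a nonempty open set $\mathcal O$. The formula for $a_\la(t)$ then follows from \eqref{avg}.

Suppose that one of the conditions does hold on $\mathcal O$. Multiplicities are upper semicontinuous, so after shrinking $\mathcal O$ we may assume that the eigenvalues involved have constant multiplicity. Let $\Om$ now denote any domain given by $\mathcal O$. For $\vartheta\in C^\infty(\partial\Om)$, choose a smooth field $V$ equal to $\vartheta\nu$ on $\partial\Om$, and put $\Om_t=(\id+tV)\Om$. Each eigenvalue $\mu$ involved is smooth in $t$. By means of the spectral projection, each real normalized eigenfunction $\varphi$ extends to a smooth family of such functions.

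A prime will denote the $t$-derivative at $t=0$ and at a fixed point of space, and $\nabla_\partial$ the gradient on $\partial\Om$. The standard formulas of boundary variation \cite{He} are
\begin{gather}
\mu'=\int_{\partial\Om}\vartheta\,e(\varphi),\qquad e(\varphi)=|\nabla\varphi|^2-\mu\varphi^2,\label{had}\\
(\Delta+\mu)\varphi'=-\mu'\varphi,\qquad\nabla_\nu\varphi'=\langle\nabla_\partial\vartheta,\nabla\varphi\rangle-\vartheta\,D^2\varphi(\nu,\nu).\label{shape}
\end{gather}
We also use that a Neumann eigenfunction cannot vanish on all of $\partial\Om$. Otherwise its extension by zero would be a compactly supported eigenfunction in $\RR^n$.

\begin{lemma}\label{second}
Take finitely many such families $\varphi_l$, with eigenvalues $\mu_l$, and coefficients $c_l$ that are smooth in $t$. Suppose that for every $\vartheta$ we have $\sum c_le(\varphi_l)=0$ on $\partial\Om_t$ for small $t$. Then on $\partial\Om$
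\[
\sum c_l|\nabla\varphi_l|^2=0,\qquad\sum c_l\mu_l\varphi_l^2=0 .
\]
\end{lemma}

\begin{proof}
We work modulo a fixed finite-dimensional space of smooth functions. By \eqref{shape}, $\varphi_l'|_{\partial\Om}$ is obtained from $\nabla_\nu\varphi_l'$ by a Neumann-to-Dirichlet operator. This is a pseudodifferential operator of order $-1$ with principal symbol $|\xi|^{-1}$ \cite{T}. So $\vartheta\mapsto\varphi_l'|_{\partial\Om}$ has order zero and principal symbol $i\langle\xi,\nabla\varphi_l\rangle/|\xi|$.

Differentiate the hypothesis along the moving boundary. Since $\nabla\varphi_l$ is tangential, we get
\[
\sum c_l\big(2\langle\nabla\varphi_l,\nabla_\partial\varphi_l'\rangle-2\mu_l\varphi_l\varphi_l'+\vartheta\nabla_\nu e(\varphi_l)\big)=0
\]
modulo the functions $e(\varphi_l)$ and $\varphi_l^2$. The left side is a first order operator applied to $\vartheta$, with principal symbol $-2\sum c_l\langle\xi,\nabla\varphi_l\rangle^2/|\xi|$. This operator has finite rank, so the symbol vanishes. Summing over an orthonormal basis of tangent vectors $\xi$ gives the first identity, and the hypothesis then gives the second.
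\end{proof}

Suppose first that $\mu_i=\mu_{i+1}$ on $\mathcal O$, and let $\varphi_1,\varphi_2$ be orthonormal eigenfunctions for this eigenvalue. By \eqref{had}, $e(\varphi_1)=e(\varphi_2)$ on the boundary of each domain. Lemma \ref{second} gives $\varphi_1^2=\varphi_2^2$ on $\partial\Om$. The same argument for the pair $(\varphi_1\pm\varphi_2)/\sqrt2$ gives $\varphi_1\varphi_2=0$ there. So $\varphi_1$ vanishes on $\partial\Om$, which is impossible.

Suppose next that three frequencies satisfy $\la_1+\la_2=\la_3$ on $\mathcal O$, and let $\varphi_1,\varphi_2,\varphi_3$ be corresponding normalized eigenfunctions. By \eqref{had}, Lemma \ref{second} applies with $(c_1,c_2,c_3)=(\la_1^{-1},\la_2^{-1},-\la_3^{-1})$. For $X_l=\sqrt{\la_l}\,\varphi_l|_{\partial\Om}$ it gives
\[
X_1^2+X_2^2=X_3^2,\qquad\frac{|\nabla_\partial X_1|^2}{\la_1^2}+\frac{|\nabla_\partial X_2|^2}{\la_2^2}=\frac{|\nabla_\partial X_3|^2}{\la_3^2}.
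\]
Where $X_3\ne0$, the first identity implies $|\nabla_\partial X_3|^2\le|\nabla_\partial X_1|^2+|\nabla_\partial X_2|^2$. Since $\la_3$ exceeds both $\la_1$ and $\la_2$, the second identity then forces all three gradients to vanish. By continuity, $\varphi=\varphi_3$ is constant on each component of $\partial\Om$.

This holds for every domain given by $\mathcal O$. Since $\nabla\varphi=0$ on $\partial\Om$, it follows that $\varphi'$ is also constant on each boundary component. By the first equation of \eqref{shape}, $\varphi'$ then lies in a finite-dimensional space that does not depend on $\vartheta$. On the other hand, $D^2\varphi(\nu,\nu)=\Delta\varphi=-\la_3^2\varphi$ on $\partial\Om$, so the second equation reads $\nabla_\nu\varphi'=\la_3^2\vartheta\varphi$. As $\vartheta$ is arbitrary, $\varphi$ must vanish on $\partial\Om$. This contradiction completes the proof.\qed

\appendix

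\section{Function Spaces and Auxiliary Results}

The following facts can be found in \cite{BB,EM,T}. For real $r_1,r_2,r$ with $0\le r\le\min(r_1,r_2)$ and $r_1+r_2-r>\frac n2$,
\begin{equation}\label{product}
\|fg\|_r\le C\|f\|_{r_1}\|g\|_{r_2}.
\end{equation}
For $r>\frac n2$, composition on the left with a smooth function is Lipschitz on bounded subsets of $H^r$.

The projections $P$ and $Q$ are bounded on $H^r$ for $r\ge0$. We write $\curl Y=DY-(DY)^T$. For integers $m\ge1$,
\begin{equation}\label{hodge}
\|Y\|_m\le C\big(\|\dive Y\|_{m-1}+\|\curl Y\|_{m-1}+\|\langle Y,\nu\rangle\|_{H^{m-1/2}(\partial\Om)}+\|PY\|_0\big).
\end{equation}
The usual form has $\|Y\|_0$ as its last term, but $\|QY\|_0$ is controlled by the first and third terms.

For $v(0)=Pv(0)\in H^s$, equation \eqref{incomp} has a unique solution in $C([0,T_E);H^s)$, and $\|v\|_s$ is unbounded on $[0,T_E)$ if $T_E<\infty$. Uniqueness holds among solutions with bounded gradient.

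The $H^s$ diffeomorphisms of $\overline\Om$ form a topological group $\mathscr D^s$, and $(f,\xi)\mapsto f\circ\xi$ is continuous from $H^s\times\mathscr D^s$ to $H^s$. A field $u\in C([0,T];H^s)$ tangent to the boundary has a flow in $\mathscr D^s$. The $H^s$ norms of the flow and of its inverse are bounded in terms of $T$ and $\sup\|u\|_s$. If $\xi$ and $\xi^{-1}$ are bounded in $H^s$, then $f\mapsto f\circ\xi$ is bounded on $H^j$ for integers $0\le j\le s$, and
\begin{equation}\label{compose}
\|f\circ\xi-f\|_{s-1}\le C\|f\|_s\|\xi-\id\|_s .
\end{equation}

\end{document}
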